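\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}

\begin{document}

\title[Orthogonal testing families via power series]{Orthogonal testing families on the sphere via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baracco and Fassina showed that the lines parallel to the coordinate axes of $\C^2$, together with the lines through one point outside the closed unit ball, test holomorphic extendibility of real analytic functions from the sphere to the ball. We give a short self-contained proof, valid for every position of the exterior point. Its tools are Fourier series, power series and Cauchy's theorem in one variable.
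\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

Hartogs' theorem on separate holomorphy has no direct counterpart on the boundary of the unit ball $\B^2\subset\C^2$. In coordinates $(z,w)$, the function $|z|^2$ is constant on each horizontal and each vertical slice of $\p\B^2$, and yet it is not the boundary value of a holomorphic function. One is thus led to ask which other lines should be tested. We say that $f\in C(\p\B^2)$ \emph{extends holomorphically along} a complex line $L$ if $f|_{L\cap\p\B^2}$ has a continuous extension to $L\cap\overline{\B^2}$ which is holomorphic in $L\cap\B^2$.

Agranovsky and Val'sky \cite{AV} and Stout \cite{S} showed that it is enough to test all complex lines. Later work has concentrated on much smaller families, such as the lines through finitely many points. For real analytic $f$, two points of the closed ball are enough (Agranovsky \cite{A}), and so is one point of the sphere (Baracco \cite{B12}). Globevnik \cite{G1} studied general pairs of points for $f\in C^\infty$. For continuous $f$, Baracco \cite{B13} used three non-collinear points of the ball. Globevnik \cite{G2} and Baracco and Pinton \cite{BP} treated triples for which one of the joining lines meets the ball or is tangent to it, respectively.

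The following theorem of Baracco and Fassina \cite{BF} concerns a triple with two points at infinity, and it allows all three joining lines to miss the closed ball.

\begin{theorem}\label{main}
Let $p\in\C^2\setminus\overline{\B^2}$ and let $f\colon\p\B^2\to\C$ be real analytic. Suppose that $f$ extends holomorphically along every complex line that is parallel to a coordinate axis or contains $p$. Then $f$ has a continuous extension to $\overline{\B^2}$ which is holomorphic in $\B^2$.
\end{theorem}

The proof in \cite{BF} lifts $f$ to three CR manifolds in the projectivized cotangent bundle. It then combines the propagation theorem of Hanges and Treves \cite{HT}, a family of analytic discs built with the Hilbert transform, and the continuity principle. It is written for $|p_1|,|p_2|>1$, and refers to \cite{G2} when $|p_1|<1$ or $|p_2|<1$.

We need none of these tools and no distinction of cases. First, the horizontal and vertical lines give us the lines through the origin for free (Lemma \ref{origin}). Next, we rotate $p$ onto the $z$-axis and expand $f$ in powers of $w$ and $\overline w/\overline z$ near the circle $w=0$. The lines through $0$ allow the coefficients to have a pole only at $z=0$, and the lines through $p$ only at $z=1/|p|$ (Lemma \ref{poles}), so there are no poles. Each Fourier component of $f$ is then a polynomial in $z$, $w$ and $\overline w/\overline z$, and analyticity at $(0,1)$ excludes the last variable.

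After Lemma \ref{origin} one could finish by quoting Globevnik's two-point theorem \cite[Theorem 1.2 (A1)]{G1}. That would only move the difficulty, since its proof rests on an extension argument of Lewy--Rossi type for CR functions on unions of semiquadrics. We prove from scratch the case that we need, and we use no result from the papers above. Several ideas, however, come from them. The quotient $\overline w/\overline z$ is the fiber coordinate of the projectivized conormal bundle, as in \cite{B13,BF}. In \cite{B13} one also finds the idea that two pencils of lines are singular at different points of their common disc. Moment conditions are applied to a Taylor expansion in \cite{B12}. Fourier decomposition under rotations is used in \cite{A,G1}, and in \cite{A} the regularity of $f$ serves to discard singular terms of the components.

\section{Series Expansions on the Sphere}

In this section $f$ is a real analytic function on $\p\B^2$, and $\Delta$ is the unit disc in $\C$. We introduce two expansions of $f$ and prove one lemma about each.

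For $m,n\in\Z$, the \emph{Fourier component}
\begin{equation}\label{component}
f_{mn}(z,w):=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi} f(e^{is}z,e^{it}w)\,e^{-i(ms+nt)}\,ds\,dt
\end{equation}
is again real analytic on $\p\B^2$. Integration by parts gives $\sup|f_{mn}|=O\big((1+m^2+n^2)^{-2}\big)$, so that
\begin{equation}\label{fourier}
f(e^{is}z,e^{it}w)=\sum_{m,n\in\Z}e^{i(ms+nt)}f_{mn}(z,w),
\end{equation}
with absolute and uniform convergence.

\begin{lemma}\label{origin}
If $f$ extends holomorphically along the lines parallel to the coordinate axes, then it does so along the lines through the origin.
\end{lemma}

\begin{proof}
By hypothesis, the integral in $s$ in \eqref{component} vanishes if $m<0$, and the integral in $t$ vanishes if $n<0$. Hence, for $(z,w)\in\p\B^2$ and $\tau\in\p\Delta$,
\[
f(\tau z,\tau w)=\sum_{m,n\ge0}\tau^{m+n}f_{mn}(z,w).
\]
The series converges uniformly for $\tau\in\overline\Delta$ and gives the extension.
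\end{proof}

The second expansion takes place near the circle $w=0$. At the points of the sphere where $z\ne0$, the quotient $\zeta=\overline w/\overline z$ satisfies
\begin{equation}\label{conjugates}
\overline z=\frac1{z+w\zeta},\qquad \overline w=\frac{\zeta}{z+w\zeta}.
\end{equation}
By real analyticity, $f(z,w)=\Phi(z,w,\overline z,\overline w)$ with $\Phi$ holomorphic near $\{(z,w,\overline z,\overline w)\colon (z,w)\in\p\B^2\}$ in $\C^4$. Substituting \eqref{conjugates} in $\Phi$, and regarding $\zeta$ as an independent variable, we obtain a function $F(z,w,\zeta)$, holomorphic near the circle $K:=\p\Delta\times\{(0,0)\}\subset\C^3$, such that
\begin{equation}\label{lift}
f(z,w)=F(z,w,\overline w/\overline z)\qquad\text{for $(z,w)\in\p\B^2$ with $|w|$ small.}
\end{equation}
We write
\[
F(z,w,\zeta)=\sum_{j,k\ge0}F_{jk}(z)\,w^j\zeta^k,
\]
where the $F_{jk}$ are holomorphic in a fixed annulus containing $\p\Delta$.

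\begin{lemma}\label{poles}
Let $a\ge0$, $a\ne1$. If $f$ extends holomorphically along the lines through $(a,0)$, then each $F_{jk}$ extends meromorphically to $\Delta$, with poles only where $(z-a)(1-az)=0$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{uv}
u=\frac{w}{z-a},\qquad v=\frac{\zeta}{1-a(z+w\zeta)}=\sum_{r\ge0}\frac{a^rw^r\zeta^{r+1}}{(1-az)^{r+1}}.
\end{equation}
Since $a\ne1$, the map $(z,w,\zeta)\mapsto(z,u,v)$ is biholomorphic near $K$ and fixes $K$ pointwise. Its inverse is given by
\[
w=u(z-a),\qquad \zeta=\frac{v(1-az)}{1+auv(z-a)}.
\]
We can therefore write
\begin{equation}\label{G}
F(z,w,\zeta)=G(z,u,v)=\sum_{j,k\ge0}G_{jk}(z)\,u^jv^k,
\end{equation}
with $G$ holomorphic near $K$. If $(z,w)\in\p\B^2$ and $\zeta=\overline w/\overline z$, then \eqref{conjugates} gives $v=\overline w/(\overline z-a)=\overline u$.

Now fix a small $u\in\C$. The line $w=u(z-a)$ meets the sphere over the circle
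\[
\Gamma_u=\{z\in\C\colon |z|^2+|u|^2|z-a|^2=1\},
\]
which tends to $\p\Delta$ as $u\to0$. For $z\in\Gamma_u$ we have $f(z,u(z-a))=G(z,u,\overline u)$, and by hypothesis this function of $z$ extends holomorphically inside $\Gamma_u$. By Cauchy's theorem, for every integer $\ell\ge0$,
\[
0=\int_{\Gamma_u}z^\ell G(z,u,\overline u)\,dz=\int_{\p\Delta}z^\ell G(z,u,\overline u)\,dz
=\sum_{j,k\ge0}u^j\overline u^k\int_{\p\Delta}z^\ell G_{jk}(z)\,dz.
\]
This holds for all small $u$, so every integral in the last sum is zero. Thus each $G_{jk}$ extends holomorphically to $\Delta$.

Finally, substitute \eqref{uv} in \eqref{G}. As series in $(w,\zeta)$, both $u$ and $v$ have no constant term. Hence $F_{jk}$ is a combination of the finitely many $G_{j'k'}$ with $j'+k'\le j+k$, whose coefficients are polynomials in $1/(z-a)$ and $1/(1-az)$. The lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

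\begin{proof}
By Lemma \ref{origin}, $f$ extends holomorphically along the lines through $0$, as well as along those through $p$. We will use no other lines, so after a unitary change of coordinates we may assume that $p=(a,0)$ with $a>1$. From here on, $F$ and $f_{mn}$ refer to the new coordinates.

We apply Lemma \ref{poles} to both points. The meromorphic extension of $F_{jk}$ to $\Delta$, which is unique, has no pole other than $0$, and also no pole other than $1/a$. It is therefore holomorphic, and the Laurent series of $F$ near $K$ contains no negative power of $z$. By \eqref{lift}, for some $\varepsilon>0$,
\begin{equation}\label{series}
f(z,w)=\sum_{h,j,k\ge0}c_{hjk}\,z^hw^j(\overline w/\overline z)^k,\qquad (z,w)\in\p\B^2,\ |w|<\varepsilon,
\end{equation}
with absolute and uniform convergence.

Fix $m,n\in\Z$ and insert \eqref{series} in \eqref{component}. Only the terms with $h+k=m$ and $j-k=n$ survive. Because $h\ge0$, there are finitely many of them:
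\begin{equation}\label{finite}
f_{mn}(z,w)=\sum_{\max(0,-n)\le k\le m}b_k\,z^{m-k}w^{n+k}(\overline w/\overline z)^k,\qquad b_k:=c_{m-k,\,n+k,\,k}.
\end{equation}
Both sides are real analytic on the connected set $\p\B^2\setminus\{z=0\}$. Since they agree for $|w|<\varepsilon$, they agree on all of this set.

We claim that $b_k=0$ for $k\ge1$. Otherwise, let $d\ge1$ be the largest index with $b_d\ne0$. Setting $w=\sqrt{1-z\overline z}$ in \eqref{finite} and multiplying by $\overline z^{\,d}$, we find
\[
\overline z^{\,d}f_{mn}\big(z,\sqrt{1-z\overline z}\,\big)=\sum_{\max(0,-n)\le k\le d}b_k\,z^{m-k}\,\overline z^{\,d-k}(1-z\overline z)^{k+n/2}
\]
for $0<|z|<1$. As $f_{mn}$ is real analytic at $(0,1)$, both sides are convergent power series in $z,\overline z$ near $0$. The coefficient of $z^{m-d}\,\overline z^{\,0}$ is $0$ on the left and $b_d$ on the right. This contradiction proves the claim.

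Hence $f_{mn}=c_{mn0}\,z^mw^n$ if $m,n\ge0$, and $f_{mn}=0$ otherwise; by continuity this holds on the whole sphere. Now \eqref{fourier} gives
\[
f(z,w)=\sum_{m,n\ge0}c_{mn0}\,z^mw^n
\]
uniformly on $\p\B^2$. By the maximum principle the series converges uniformly on $\overline{\B^2}$, and its sum is the required extension.
\end{proof}

\begin{remark}
The proof works as well for $0<|p|<1$, the second possible pole being $a$ instead of $1/a$. For $p=0$ the two possible poles coincide, and $|z|^2$ is a counterexample.
\end{remark}

\begin{remark}
We used the Taylor coefficients of $f$ of all orders, and in fact Theorem \ref{main} fails in every class $C^k$ with $k$ finite. The following example is a variant of those in \cite{G1,G2}. Let $p=(a,0)$ with $a>1$, and let $f=(1-az)\,w^{k+2}/\overline w$, with $f=0$ where $w=0$. Then $f\in C^k(\p\B^2)$, and $f$ is a polynomial in $z$ on each horizontal slice. On the slice by the line $w=u(z-a)$, $u\neq0$, it equals $w^{k+2}(w+z/\overline u)$. Along the vertical lines it extends as $(1-az)\,w^{k+3}/(1-|z|^2)$, which is not holomorphic in $\B^2$.
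\end{remark}

\end{document}
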